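\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)},itemsep=3pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Sharp stability for power costs]{Sharp stability exponents in optimal transport with power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

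\begin{abstract}
We determine the best dimension-free H\"older exponent for the dependence of optimal transport maps on the target measure, for every cost $|x-y|^p$ with $p>1$. If the source has bounded density and all measures are supported in a fixed compact set, the $L^2$ distance between two maps is controlled by the $\WW_1$ distance between their targets raised to the power $\min\{1/4,1/p\}$. This exponent is optimal in every dimension $d\ge\max\{2,p/2\}$, even for a uniform source on a convex body. The obstruction for $p>4$ comes from targets concentrated near a Whitney arc. We also show that the exponents found by Mischler and Trevisan for Kantorovich potentials are optimal for every $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

An optimal transport map is usually computed from an approximation of the target measure, such as a discretization or a sample. One then needs to know how the error on the target propagates to the map. For the quadratic cost the optimal H\"older exponent is now known. The purpose of this paper is to find it for the other power costs.

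Let $p>1$, and let $\rho,\mu$ be compactly supported probability measures on $\R^d$, with $\rho$ absolutely continuous. By \cite{GM}, there is a $\rho$-a.e.\ unique map $T_\mu$ pushing $\rho$ to $\mu$ and minimizing
\[
\int c(x,T(x))\,d\rho(x),\qquad c(x,y):=\frac1p|x-y|^p .
\]
When the support of $\rho$ is a convex body on which its density is positive, the Kantorovich potential on the source side is unique up to a constant. We write $\phi_\mu$ for the one with zero $\rho$-mean. The Wasserstein distance of order $r$ is denoted by $\WW_r$.

Suppose that $\rho$ has a density bounded above and below on a convex body, and that $\mu,\nu$ are supported in a fixed compact set. Mischler and Trevisan \cite[Theorems 1.1 and 1.2]{MT} proved that
\begin{equation}\label{eq:MT}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\le C\,\WW_1(\mu,\nu)^{\min\{\frac12,\,1-\frac1p\}},\qquad
\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\,\WW_1(\mu,\nu)^{\theta},
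\end{equation}
with $\theta=\frac1{6(p-1)}$ if $p\ge2$ and any $\theta<\frac{(p-1)^2}{p(p+1)}$ if $p<2$. They asked whether these exponents are sharp.

\subsection{Main results}

Our first result improves the estimate for maps for every $p>1$. It requires neither convexity of the support nor a lower bound on the density.

\begin{theo}\label{thm:map}
Let $d\ge1$, $p>1$, $1\le s<\infty$, and let $\XX,\YY\subseteq\R^d$ be compact. Let $\rho$ be a probability measure on $\XX$ with density at most $M$. There exists $C=C(d,p,s,M,\diam(\XX\cup\YY))<\infty$ such that, for all probability measures $\mu,\nu$ on $\YY$,
\begin{equation}\label{eq:main}
\|T_\mu-T_\nu\|_{L^s(\rho)}\le C\,\WW_1(\mu,\nu)^{\theta}
\end{equation}
with $\theta=\min\{\frac1{2s},\frac1p\}$.
\end{theo}

In $L^2$ the exponent is thus $1/4$ for $1<p\le4$ and $1/p$ for $p\ge4$. In particular it does not degenerate as $p\downarrow1$. It is natural to hope for $1/4$ for all $p$. Our second result shows that this is false, and that Theorem~\ref{thm:map} is the best statement valid in all dimensions.

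\begin{theo}\label{thm:sharp-map}
Let $d\ge2$, $p>1$ and $1\le s<\infty$. There are a convex body $\XX$ and a compact set $\YY$ in $\R^d$ such that, for $\rho$ uniform on $\XX$, no inequality of the form \eqref{eq:main} holds if
\[
\theta>\frac1{2s}\qquad\text{or}\qquad\theta>\max\Big\{\frac1p,\frac1{2d}\Big\}.
\]
In particular, the exponent in Theorem~\ref{thm:map} is optimal whenever $p\le2\max\{s,d\}$.
\end{theo}

For instance, in the norm of $L^p(\rho)$, which is the natural one for the cost $|x-y|^p$, the optimal exponent is $1/(2p)$ for all $p>1$ and $d\ge2$. In $L^2(\rho)$ and for $d\ge3$, the exponent $1/4$ holds if and only if $p\le4$.

For potentials, the exponents in \eqref{eq:MT} turn out to be the right ones.

\begin{theo}\label{thm:sharp-pot}
Let $d\ge2$ and $p>1$, $p\ne2$. There are a convex body $\XX$ and a compact set $\YY$ in $\R^d$ such that, for $\rho$ uniform on $\XX$ and every $\theta>\min\{\frac12,1-\frac1p\}$,
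\[
\sup_{\mu\neq\nu\in\PP(\YY)}\frac{\|\phi_\mu-\phi_\nu\|_{L^1(\rho)}}{\WW_1(\mu,\nu)^\theta}=\infty .
\]
\end{theo}

\subsection{Related literature}

For $p=2$, the first quantitative estimate, due to Ambrosio and reported in \cite{Gigli}, assumes that one of the maps is Lipschitz. Without this assumption, Berman \cite{Berman} obtained dimension-dependent exponents, and Delalande and M\'erigot \cite{DM} obtained $1/6$. M\'erigot \cite{Merigot} then proved the exponent $1/4$ for bounded, compactly supported densities, using the quantitative regularity of convex functions from \cite{CDM}. This exponent is sharp by an example of Letrouit \cite{Letrouit}. Ford \cite{Ford} extended the result to upper Ahlfors regular sources and to $L^s$ norms. The case $p=2$ of our theorems on maps is therefore not new. With $\WW_2$ in place of $\WW_1$, the sharp exponent for a uniform source on a convex body is $1/3$ \cite{OpenAI}; see \cite{LMan,Ruan,WW} for log-concave sources.

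For $p\ne2$, Letrouit and M\'erigot \cite{LMer} extended the H\"older stability of \cite{MT} to targets with bounded moments. They pointed out that the analogue of \cite{Merigot} for power costs was missing. The recent preprint \cite{DA} proves energy-gap estimates for strictly convex translation-invariant costs, and reports that they improve the exponents of \cite{MT}. We have not compared those exponents with ours, so Theorem~\ref{thm:map} may overlap with \cite{DA} for some values of $p$. By Theorem~\ref{thm:sharp-map}, no dimension-free exponent can exceed ours. We know of no earlier result giving optimal exponents for $p\neq2$. Sharpness examples in a sub-Riemannian setting appear in \cite{HZ}.

\subsection{Comments on the proof technique}

As in \cite{Merigot}, we bound the distance between two maps by the duality gap, and the gap by $\WW_1$. For $p\ne2$ the Hessian of the cost degenerates or blows up on the diagonal. We therefore sort the points $x$ according to the length $\ell$ of their displacement. On a cube of side comparable to $\ell$, we discard all targets at distance much larger than $\ell$ and rescale. To sum over $\ell$ without a logarithmic loss, we use a packing argument. It rests on the fact that a long displacement forces long displacements near its midpoint, which is familiar from $L^\infty$ estimates such as \cite{BJR}.

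The lower bounds exploit the fact that, for $p\ne2$, the set of points sent to a single target may be disconnected. This reflects the failure of the Ma--Trudinger--Wang condition, see \cite{Loeper}. Splitting such a target into two atoms at distance $t$, we can force a mass $m$ to cross the domain at a $\WW_1$ price of only $2tm$. The rest of the target measure determines how this mass travels. For $p<2$ we make it cross a slab on which the map is the identity. For $p>2$ we make it follow a thin tube around a version of Whitney's arc \cite{Whitney}. This tube almost fills the space, so that a small flux displaces a large volume.

\subsection{Extensions and open problems}

\begin{enumerate}
\item If $d\ge2$ and $p>2\max\{s,d\}$, our results place the best exponent in that fixed dimension between $1/p$ and $1/(2\max\{s,d\})$. We do not determine it. In particular, we do not know whether $1/4$ holds in $L^2$ in the plane for $p>4$.
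\item For $p\ne2$ the optimal exponents with respect to $\WW_2$ remain open. Remark~\ref{rem:W2} shows that potentials are not Lipschitz with respect to $\WW_2$, even for a uniform source on a convex body.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:not} recalls standard facts on duality. Theorem~\ref{thm:map} is proved in Section~\ref{sec:stab}. Section~\ref{sec:pot} introduces the construction common to the lower bounds and proves Theorem~\ref{thm:sharp-pot}. Section~\ref{sec:maps} proves Theorem~\ref{thm:sharp-map}.

\section{Notation and basic facts}\label{sec:not}

\subsection{General notation}

We write $\PP(\YY)$ for the set of Borel probability measures on $\YY$, $|E|$ for the Lebesgue measure of $E$, and $e_1,\dots,e_d$ for the canonical basis. Cubes have sides parallel to the axes. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on the fixed parameters of the statement being proved. We use $\WW_p$ also for finite measures of equal mass. Throughout,
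\[
\kappa:=\max\{1,p/2\}.
\]

\subsection{Duality and the gap}

For $\psi$ continuous on $\YY$, $x\in\R^d$ and $y\in\YY$, set
\[
\psi^c(x):=\min_{z\in\YY}\{c(x,z)-\psi(z)\},\qquad G_\psi(x,y):=c(x,y)-\psi^c(x)-\psi(y)\ge0 .
\]
Let $T_\psi:\R^d\to\YY$ be a Borel map with $G_\psi(x,T_\psi(x))=0$ for all $x$. The function $\psi^c$ is locally Lipschitz, and wherever it is differentiable
\begin{equation}\label{eq:grad}
\nabla\psi^c(x)=|x-T_\psi(x)|^{p-2}(x-T_\psi(x)).
\end{equation}
Thus $T_\psi$ is determined almost everywhere.

We use the following form of Kantorovich duality, see \cite{GM} and \cite[Theorem 5.10]{Villani}. For any absolutely continuous finite measure $\rho$ on $\XX$, the map $T_\psi$ is optimal from $\rho$ to $(T_\psi)_\sharp\rho$, and $\psi^c$ is a Kantorovich potential. Conversely, if $\rho\in\PP(\XX)$ is absolutely continuous and $\mu\in\PP(\YY)$, then $T_\mu=T_\psi$ for some $\psi$ satisfying
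\begin{equation}\label{eq:tight}
\psi(y)=\min_{x\in\XX}\{c(x,y)-\psi^c(x)\}\qquad\text{for all }y\in\YY .
\end{equation}
In this case $\psi$ and $\psi^c|_\XX$ are Lipschitz with constant $L:=\diam(\XX\cup\YY)^{p-1}$.

Let $\psi_0,\psi_1$ satisfy \eqref{eq:tight}. We abbreviate
\[
T_i:=T_{\psi_i},\quad G_i:=G_{\psi_i},\quad \mu_i:=(T_i)_\sharp\rho,\quad u:=\psi_1^c-\psi_0^c,\quad v:=\psi_1-\psi_0 .
\]
By \eqref{eq:tight}, $\osc_\YY v\le\osc_\XX u$. The definitions give
\begin{equation}\label{eq:sym}
G_0(x,T_1(x))+G_1(x,T_0(x))=v(T_1(x))-v(T_0(x)).
\end{equation}
Integrating, we obtain
\begin{equation}\label{eq:gap}
0\le\int G_0(x,T_1(x))\,d\rho\le\int v\,d(\mu_1-\mu_0)\le2L\,\WW_1(\mu_0,\mu_1).
\end{equation}

\section{Quantitative stability of maps}\label{sec:stab}

Theorem~\ref{thm:map} follows from a coercivity inequality for the gap. We state it for measures of mass at most one, as this is needed in Section~\ref{sec:maps}.

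\begin{prop}\label{prop:coer}
Let $\rho$ be a measure on $\XX$ with mass at most $1$ and density at most $M$. Let $\psi$ be continuous on $\YY$, let $T=T_\psi$, and let $S:\XX\to\YY$ be Borel. Set
\[
\delta:=|S-T|,\qquad R(x):=\max\{|x-S(x)|,|x-T(x)|\},\qquad g(x):=G_\psi(x,S(x)).
\]
Then, with constants depending only on $d,p,M$ and an upper bound for $\diam(\XX\cup\YY)$,
\begin{equation}\label{eq:coer}
\int\delta^\kappa\,d\rho\lesssim\int\delta\,R^{\kappa-1}\,d\rho\lesssim\Big(\int g\,d\rho\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Apply Proposition~\ref{prop:coer} with $T=T_\mu$ and $S=T_\nu$. By \eqref{eq:gap}, $\int\delta^\kappa d\rho\lesssim\WW_1(\mu,\nu)^{1/2}$. If $s\ge\kappa$, we conclude since $\delta$ is bounded. If $1\le s<\kappa$, then $\kappa=p/2$ and $\|\delta\|_{L^s(\rho)}\le\|\delta\|_{L^{p/2}(\rho)}\lesssim\WW_1(\mu,\nu)^{1/p}$.
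\end{proof}

The first inequality in \eqref{eq:coer} holds because $\delta\le2R$. The rest of this section proves the second.

\subsection{An estimate at a single scale}

\begin{lem}\label{lem:local}
There is $a=a(d,p)\in(0,1)$ with the following property. Let $\ell>0$, let $Q$ be a cube of side $a\ell/(2\sqrt d)$, and let $E\subseteq Q\cap\XX$ be a Borel set on which $\ell<R\le2\ell$. Then
\[
\int_E\delta\,d\rho\le C(d,p)\,\ell^{1-p/2}\,(M|Q|)^{1/2}\Big(\int_Eg\,d\rho\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We use only the density bound on $\rho$, and not its mass. The inequality is invariant under translations and dilations, so we may assume that $\ell=1$ and that $Q$ is centered at $0$. Then $Q\subseteq\overline B(0,a/4)$, and $|S|,|T|\le3$ on $E$. It suffices to prove that
\begin{equation}\label{eq:tau}
\int_E\delta\,d\rho\lesssim\frac1\tau\int_Eg\,d\rho+M\tau\qquad\text{for all }\tau>0 .
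\end{equation}
This is trivial if $\tau>a/4$, so let $\tau\le a/4$.

We choose $a$ as follows. Let $b_0=b_0(d,p)>0$ be the minimum of $|z|^{p-2}|z_1|$ over $\{|z|\le4,\ |z_1|\ge1/(2\sqrt d)\}$. Take $a\le1/(2\sqrt d)$ such that $(2a)^{p-1}\le b_0/2$. For a nonempty compact set $Z\subseteq\YY$, write
\[
f_Z(x):=\min_{y\in Z}\{c(x,y)-\psi(y)\}\ge\psi^c(x).
\]
Note that $f_Z(x)=\psi^c(x)$ if $T(x)\in Z$, and $f_Z(x)\le\psi^c(x)+g(x)$ if $S(x)\in Z$. We split $E$ into two parts, ignoring empty ones.

\emph{Step 1 (both targets are far from $Q$).} Let $E_1:=E\cap\{|S|\ge a,\ |T|\ge a\}$ and $f:=f_Z$ with $Z:=\YY\cap\{a\le|y|\le3\}$. On $\overline B(0,a/2)$, the functions $c(\cdot,y)$, $y\in Z$, have gradient and Hessian bounded by some $\Lambda=\Lambda(d,p)$. Hence $f$ is $\Lambda$-Lipschitz there, and $f-\Lambda|x|^2/2$ is concave. It follows that
\[
D_i(x):=2f(x)-f(x+\tau e_i)-f(x-\tau e_i)+\Lambda\tau^2\ge0\qquad\text{on }Q.
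\]
We have $D_i(x)=k(x)-k(x-\tau e_i)+\Lambda\tau^2$, where $k(x):=f(x)-f(x+\tau e_i)$ satisfies $|k|\le\Lambda\tau$. Along each segment of $Q$ parallel to $e_i$, the integral of $k(x)-k(x-\tau e_i)$ reduces to two integrals of $k$ over intervals of length $\tau$. Therefore $\int_QD_i\,dx\lesssim\tau^2$.

For $x\in E_1$ and $h=\pm\tau$, Taylor's formula gives
\begin{align*}
f(x+he_i)&\le f(x)+g(x)+h\,\partial_{x_i}c(x,S(x))+\Lambda\tau^2/2,\\
f(x-he_i)&\le f(x)-h\,\partial_{x_i}c(x,T(x))+\Lambda\tau^2/2 .
\end{align*}
Adding these and choosing the sign of $h$, we get
\[
\tau\,|\partial_{x_i}c(x,S(x))-\partial_{x_i}c(x,T(x))|\le g(x)+D_i(x).
\]
The inverse of $z\mapsto|z|^{p-2}z$ is Lipschitz on compact subsets of $\R^d\setminus\{0\}$. Thus $\tau\delta\lesssim g+\sum_iD_i$ on $E_1$, and integration gives \eqref{eq:tau} for $E_1$.

\emph{Step 2 (one target is close to $Q$).} Let $x\in E\setminus E_1$. One of $S(x),T(x)$ belongs to $Z_0:=\YY\cap\overline B(0,a)$. Since $R(x)>1$, the other has norm at least $3/4$. It therefore belongs to one of the $2d$ sets
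\[
Z:=\YY\cap\{|y|\le3,\ \epsilon y_i\ge3/(4\sqrt d)\},\qquad1\le i\le d,\quad\epsilon=\pm1 .
\]
Fix such a $Z$, and let $E_Z$ be the corresponding part of $E\setminus E_1$. On $E_Z$ we have $|f_{Z_0}-f_Z|\le g$.

On $Q$, the derivative of $c(\cdot,y)$ in the direction $\epsilon e_i$ is at most $-b_0$ if $y\in Z$, and at least $-b_0/2$ if $y\in Z_0$. So $f_{Z_0}-f_Z$ increases at rate at least $b_0/2$ in this direction. By Fubini's theorem, $|Q\cap\{|f_{Z_0}-f_Z|\le\tau\}|\lesssim\tau$. Consequently
\[
\rho(E_Z)\le\rho(E_Z\cap\{g\le\tau\})+\rho(E_Z\cap\{g>\tau\})\lesssim M\tau+\frac1\tau\int_Eg\,d\rho .
\]
Since $\delta\le6$ on $E$, this proves \eqref{eq:tau}.
\end{proof}

For each $\ell\in2^{\mathbb Z}$, tile $\R^d$ by half-open cubes $Q$ of side $a\ell/(2\sqrt d)$, and set $\ell_Q:=\ell$. Given a Borel set $\XX'\subseteq\XX$, let
\[
E_Q:=Q\cap\XX'\cap\{\ell_Q<R\le2\ell_Q\}.
\]
These sets partition $\XX'\cap\{R>0\}$, and $\delta=0$ where $R=0$. Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality give
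\begin{equation}\label{eq:sum}
\int_{\XX'}\delta R^{\kappa-1}d\rho\lesssim\Big(\sum_{Q:\,E_Q\ne\emptyset}\ell_Q^{2\kappa-p}|Q|\Big)^{1/2}\Big(\int g\,d\rho\Big)^{1/2}.
\end{equation}
Only cubes meeting $\XX$ and with $\ell_Q<\diam(\XX\cup\YY)$ occur in the sum.

\subsection{The case $1<p<2$}

Take $\XX'=\XX$. The cubes of a given scale in \eqref{eq:sum} have bounded total volume, and $2\kappa-p=2-p>0$. The sum is thus bounded by a geometric series, and Proposition~\ref{prop:coer} follows.

\subsection{The case $p\ge2$}

Now $2\kappa=p$, and we must bound the total volume of the cubes over all scales. Fix $\beta\in(0,1)$ such that $\omega:=1-2(\frac12+2\beta)^p>0$, and let
\[
\XX':=\{x\in\XX:\ g(x)<\omega R(x)^p/p\}.
\]
On $\XX\setminus\XX'$ we have $\delta R^{\kappa-1}\le2R^{p/2}\lesssim g^{1/2}$. This set therefore contributes at most $C(\int g\,d\rho)^{1/2}$.

Let $x\in\XX'$. Choose $y\in\{S(x),T(x)\}$ with $|x-y|=R(x)$, and put $z:=(x+y)/2$. We claim that
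\begin{equation}\label{eq:mid}
|x'-T(x')|>\beta R(x)\qquad\text{whenever }|x'-z|\le\beta R(x).
\end{equation}
Otherwise, with $y':=T(x')$, both $|x-y'|$ and $|x'-y|$ are at most $(\frac12+2\beta)R(x)$. Since $G_\psi\ge0$ and $G_\psi(x',y')=0$, we would get
\[
g(x)\ge G_\psi(x,y)\ge c(x,y)+c(x',y')-c(x,y')-c(x',y)\ge\omega R(x)^p/p,
\]
which is a contradiction.

For each $Q$ with $E_Q\ne\emptyset$, pick $x_Q\in E_Q$. Let $z_Q$ be the associated midpoint and $B_Q:=B(z_Q,\beta\ell_Q/2)$. Note that $|z_Q-x_Q|\le\ell_Q$. Suppose that $\ell_{Q'}\le\beta\ell_Q/10$ and $B_Q\cap B_{Q'}\neq\emptyset$. Then
\[
|x_{Q'}-z_Q|\le2\ell_{Q'}+\beta\ell_Q/2\le\beta\ell_Q,\qquad|x_{Q'}-T(x_{Q'})|\le2\ell_{Q'}\le\beta\ell_Q,
\]
contradicting \eqref{eq:mid}. Hence the balls containing a given point belong to a bounded number of scales. At each scale their number is also bounded, since $B_Q$ lies within distance $2\ell_Q$ of $Q$. All the balls lie in a set of bounded diameter, so $\sum|Q|\lesssim\sum|B_Q|\lesssim1$. By \eqref{eq:sum}, the proof of Proposition~\ref{prop:coer} is complete.\qed

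\section{Optimality of the exponents for potentials}\label{sec:pot}

In this section $d\ge2$ and $p\ne2$.

\subsection{A target with a disconnected cell}\label{sec:setup}

Let $e:=(1,\dots,1)/\sqrt d$, and fix $b\perp e$ with $|b|=1/(2\sqrt d)$. For $x\in\R^d$, write $x':=x-\langle x,e\rangle e$. We take $\rho$ uniform on the cylinder
\[
\XX:=\{x:\ |\langle x,e\rangle|\le1,\ |x'|\le|b|\}.
\]
Set
\[
x_\pm:=b\pm e,\qquad U_\pm:=\XX\cap B\big(x_\pm,1/(4\sqrt d)\big),\qquad
y_*:=\begin{cases}b&\text{if }p>2,\\3b&\text{if }p<2.\end{cases}
\]
On $U_\pm$ we have $\pm\langle x,e\rangle\ge1/2$, and every coordinate of $\pm x$ is at least $1/(4\sqrt d)$.

Let $K_*$ be either $\{0\}$ or, only when $p<2$, the disc $\XX\cap e^\perp$.

\begin{lem}\label{lem:wells}
The function $F(x):=c(x,y_*)-\dist(x,K_*)^p/p$ attains its minimum over $\XX$ exactly at $x_+$ and $x_-$.
\end{lem}

\begin{proof}
Let $K_*=\{0\}$ and $r:=|x|^2\le1+|b|^2$. Since $\langle x,b\rangle\le|b|^2$, we have
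\[
pF(x)\ge\begin{cases}(r-|b|^2)_+^{p/2}-r^{p/2}&\text{if }p>2,\\(r+3|b|^2)^{p/2}-r^{p/2}&\text{if }p<2.\end{cases}
\]
In both cases the right-hand side is strictly decreasing in $r$. When $r=1+|b|^2$, equality holds exactly if $x'=b$, that is, if $x=x_\pm$.

If $K_*$ is the disc and $r:=\langle x,e\rangle^2\le1$, then $pF(x)\ge(r+4|b|^2)^{p/2}-r^{p/2}$, with equality exactly if $x'=b$. We conclude in the same way.
\end{proof}

By Lemma~\ref{lem:wells}, there are $\lambda\in\R$ and $\sigma>0$ such that $F\ge\lambda+2\sigma$ on $\XX\setminus(U_+\cup U_-)$, while both sets
\[
A_\pm:=U_\pm\cap\{F\le\lambda-2\sigma\}
\]
have positive measure.

Fix a small $\eta>0$. Call a compact set $K\subseteq\XX$ \emph{admissible} if its Hausdorff distance from $K_*$ is at most $\sqrt d\,\eta$. For $0<t\le\eta$, put $y_\pm:=y_*\pm te$. We take $\eta<1/(8\sqrt d)$ so small that $[-2\eta,2\eta]^d\subseteq\XX$ and that, for all admissible $K$ and all such $t$,
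\[
K\cap U_\pm=\emptyset,\qquad\dist(y_\pm,K)\ge|b|/2,\qquad\big|c(\cdot,y_\pm)-\dist(\cdot,K)^p/p-F\big|\le\sigma\ \text{ on }\XX.
\]

We apply the notation of Section~\ref{sec:not} with the target set $K\cup\{y_+,y_-\}$. It is always contained in the fixed compact set $\XX\cup\overline B(y_*,1)$, which is the set $\YY$ of Theorems~\ref{thm:sharp-map} and~\ref{thm:sharp-pot}. Define
\[
\psi_0:=0\ \text{ on }K,\qquad\psi_0(y_\pm):=\lambda,\qquad\mu_0:=(T_0)_\sharp\rho .
\]
Our choices ensure that
\begin{equation}\label{eq:margin}
G_0(x,y_\pm)\ge\sigma\ \text{ for }x\in\XX\setminus(U_+\cup U_-),\qquad G_0(x,y)\ge\sigma\ \text{ for }x\in A_+\cup A_-,\ y\in K .
\end{equation}
Moreover $|x-y_-|^2-|x-y_+|^2=4t\langle x,e\rangle$. Hence there is $c_0>0$, independent of $t$, with
\begin{equation}\label{eq:side}
c(x,y_\mp)-c(x,y_\pm)\ge c_0t\qquad\text{for }x\in U_\pm .
\end{equation}
It follows that $T_0=y_\pm$ on $A_\pm$ and $T_0(x)=x$ on $K$. Every target is thus attained, so $\psi_0$ satisfies \eqref{eq:tight}. Wherever $T_0(x)\in K$, it is a point of $K$ nearest to $x$.

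For $0<m\le\rho(A_-)$, we perturb $\mu_0$ into
\[
\mu_1:=\mu_0+m(\delta_{y_+}-\delta_{y_-}).
\]
Let $\psi_1$ be a potential for $\mu_1$ satisfying \eqref{eq:tight}, and set $V:=v(y_+)-v(y_-)=\psi_1(y_+)-\psi_1(y_-)$. By \eqref{eq:gap},
\begin{equation}\label{eq:mV}
\WW_1(\mu_0,\mu_1)\le2tm,\qquad0\le\int G_0(x,T_1(x))\,d\rho\le mV .
\end{equation}

\begin{lem}\label{lem:transfer}
If $m$ is small enough, independently of $K$ and $t$, the following hold.
\begin{enumerate}
\item $T_0$ and $T_1$ take values in $K$ on $\XX\setminus(U_+\cup U_-)$.
\item $V\lesssim\inf_{a\in\R}\|u-a\|_{L^1(\rho)}$.
\item If $V<c_0t$, then $\XX\cap T_i^{-1}(y_\pm)\subseteq U_\pm$ for $i=0,1$.
\item If $p>2$, or if $K=\{0\}$, then $V\le C_1m$.
\end{enumerate}
The constants do not depend on $K,t,m$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:map} and \eqref{eq:grad}, $\|\nabla u\|_{L^1(\rho)}\to0$ as $m\to0$, uniformly in $K$ and $t$. The functions $u$ are uniformly Lipschitz on the convex body $\XX$, so $\osc_\XX u\to0$ by the Poincar\'e inequality. For small $m$, \eqref{eq:sym} then gives $G_0(x,T_1(x))\le\osc v<\sigma$ on $\XX$. By \eqref{eq:margin}, this proves (1), and it shows that $T_1\in\{y_+,y_-\}$ on $A_+\cup A_-$.

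Since $V\ge0$, we deduce from \eqref{eq:side} that
\[
u=-v(y_+)\ \text{ on }A_+,\qquad u\ge-v(y_+)+\min\{V,c_0t\}\ \text{ on }A_- .
\]
As $\psi_1$ is Lipschitz, $V\lesssim t$, and so $V\lesssim\min\{V,c_0t\}$. This proves (2). Statement (3) follows from (1), \eqref{eq:side} and $0\le V<c_0t$.

For (4), let $\delta$ and $R$ be as in Proposition~\ref{prop:coer}, with $T=T_0$ and $S=T_1$. We claim that $|\nabla u|\lesssim\delta R^{\kappa-1}$ a.e. If $p>2$, then \eqref{eq:grad} gives $|\nabla u|\lesssim\delta R^{p-2}\lesssim\delta R^{\kappa-1}$. If $p<2$ and $K=\{0\}$, consider a point $x$ with $\delta(x)\neq0$. Either $\delta(x)\ge|b|/2$, or $\{T_0(x),T_1(x)\}=\{y_+,y_-\}$. In the second case $x\in U_+\cup U_-$ by (1), so $x$ is at distance at least $1/4$ from the segment $[y_-,y_+]$. In both cases $|\nabla u|\lesssim\delta$.

Now (2), the Poincar\'e inequality, Proposition~\ref{prop:coer} and \eqref{eq:mV} give $V\lesssim\|\nabla u\|_{L^1(\rho)}\lesssim(mV)^{1/2}$, which is (4).
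\end{proof}

In the situation of (4) we shall always choose
\begin{equation}\label{eq:t}
t:=2C_1m/c_0 .
\end{equation}
For small $m$, the conclusion of (3) then holds, and $\WW_1(\mu_0,\mu_1)\lesssim m^2$.

\subsection{Three atoms and the case $p>2$}\label{sec:three}

Take $K=K_*=\{0\}$ and $t$ as in \eqref{eq:t}, for any $p\ne2$. The set $\{T_1=y_+\}\setminus\{T_0=y_+\}$ has $\rho$-measure at least $m$. By Lemma~\ref{lem:transfer}(3), its points in $\XX$ lie in $U_+$, so $T_0=0$ at these points. Hence
\begin{equation}\label{eq:three}
\rho\big(|T_1-T_0|\ge|b|/2\big)\ge m,\qquad\WW_1(\mu_0,\mu_1)\lesssim m^2 .
\end{equation}
Proposition~\ref{prop:coer} and \eqref{eq:mV} now give $m\lesssim(mV)^{1/2}$, that is, $V\gtrsim m$. By Lemma~\ref{lem:transfer}(2),
\begin{equation}\label{eq:potm}
\|\phi_{\mu_1}-\phi_{\mu_0}\|_{L^1(\rho)}\gtrsim m .
\end{equation}
Letting $m\to0$ rules out every $\theta>1/2$. This proves Theorem~\ref{thm:sharp-pot} for $p>2$.

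\begin{rem}\label{rem:W2}
In this example $\WW_2(\mu_0,\mu_1)\le2t\sqrt m\lesssim m^{3/2}$. By \eqref{eq:potm}, for every $p\neq2$ the potentials are at best $2/3$-H\"older with respect to $\WW_2$.
\end{rem}

\subsection{The case $1<p<2$}

Let $K_*$ be the disc, and take
\[
K:=\{x\in\XX:\ |\langle x,e\rangle|\le\eta\},\qquad t:=m^{p-1}.
\]
We claim that $V\gtrsim m^{p-1}$ for small $m$. This is clear if $V\ge c_0t$, so we may assume that the conclusion of Lemma~\ref{lem:transfer}(3) holds.

Define $f(y_\pm):=\pm1$ and, for $y\in K$, $f(y):=\max\{-1,\min\{1,2\langle y,e\rangle/\eta\}\}$. We show that
\begin{equation}\label{eq:wall}
|f(T_1(x))-f(T_0(x))|\lesssim G_0(x,T_1(x))^{1/p}\qquad\text{for }x\in\XX .
\end{equation}
If $x\in K$, then $T_0(x)=x$, $T_1(x)\in K$ and $G_0(x,T_1(x))=|x-T_1(x)|^p/p$. Thus \eqref{eq:wall} holds because $f$ is Lipschitz on $K$.

Suppose next that $\langle x,e\rangle>\eta$; the opposite side is symmetric. Then $T_0(x)$ is either $y_+$ or the projection of $x$ on $K$, so $f(T_0(x))=1$. Also $T_1(x)\ne y_-$. If $f(T_1(x))\ne1$, it follows that $T_1(x)\in K$ and $|x-T_1(x)|\ge\dist(x,K)+\eta/2$. Since $\psi_0^c\le\dist(\cdot,K)^p/p$, this gives $G_0(x,T_1(x))\ge(\eta/2)^p/p$, and \eqref{eq:wall} follows.

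Integrating \eqref{eq:wall} and using Jensen's inequality and \eqref{eq:mV}, we find
\[
2m=\int f\,d(\mu_1-\mu_0)\lesssim(mV)^{1/p}.
\]
This proves the claim. By Lemma~\ref{lem:transfer}(2) and \eqref{eq:mV},
\[
\|\phi_{\mu_1}-\phi_{\mu_0}\|_{L^1(\rho)}\gtrsim m^{p-1},\qquad\WW_1(\mu_0,\mu_1)\le2m^p .
\]
No exponent $\theta>1-1/p$ is therefore possible, and Theorem~\ref{thm:sharp-pot} is proved.\qed

\section{Optimality of the exponents for maps}\label{sec:maps}

\subsection{The case $p\le2\max\{1,s\}$}

We first rule out $\theta>1/(2s)$, for every $p>1$. If $p\ne2$, this is immediate from \eqref{eq:three}, which gives $\|T_1-T_0\|_{L^s(\rho)}\gtrsim m^{1/s}$.

For $p=2$ the result is known, and we recall a three-atom example of the kind used in \cite{OpenAI}. Let $\rho$ be uniform on $[-1,1]^d$, and consider the gradients of the two convex functions $\max\{|x_1|,\pm tx_2\}$, for $0<t<1$. Their image measures give the same masses to $e_1$ and $-e_1$, and mass $t/4$ to $te_2$ and to $-te_2$ respectively. The $\WW_1$ distance between them is at most $t^2/2$. The maps differ by at least $1$ on a set of mass $t/2$. Hence $\theta\le1/(2s)$.

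If $p\le2s$, and in particular if $p\le2$, this already proves Theorem~\ref{thm:sharp-map}. It remains to rule out $\theta>\max\{1/p,1/(2d)\}$ when $p>2$. It suffices to do so in $L^1(\rho)$.

\subsection{A thickened Whitney arc}

Whitney \cite{Whitney} constructed an arc carrying a nonconstant function that is H\"older continuous with exponent larger than one. We need a discrete version of his construction, with exponent close to $d$.

By a \emph{chain of width $w$} we mean a union $K=Q_1\cup\dots\cup Q_N$ of closed cubes of side $w$ with disjoint interiors, in which consecutive cubes share a $(d-1)$-dimensional face. We also require that $K\subseteq[-\eta,\eta]^d$, and that the corners $a_\pm:=\pm(\eta,\dots,\eta)$ satisfy $a_-\in Q_1$ and $a_+\in Q_N$.

\begin{lem}\label{lem:whitney}
Let $d\ge2$. There are exponents $D\in(1,d)$ arbitrarily close to $d$ with the following property. For a sequence of widths $w\to0$, there exist a chain $K$ of width $w$ and a function $f:K\to\R$ such that $f(a_+)-f(a_-)\ge1/2$ and
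\begin{equation}\label{eq:whitney}
|f(y)-f(z)|\le C(d,D,\eta)\big(w^{D-1}|y-z|+|y-z|^D\big)\qquad\text{for all }y,z\in K .
\end{equation}
\end{lem}

\begin{proof}
Let $k\ge3$ be odd and $n:=2k-1$. Define $D$ by $n^D=k^d$. Then $1<D<d$, and $D\to d$ as $k\to\infty$. Consider the $k^d$ disjoint cubes that are products of the intervals $I_i:=[2i/n,(2i+1)/n]$, $0\le i<k$. Every vertex of the grid of mesh $1/n$ in $[0,1]^d$ belongs to exactly one of them.

\emph{Step 1 (the pattern).} We order these cubes as $B_1,\dots,B_{k^d}$ and choose in each two opposite vertices, its entry and its exit. We require that the entry of $B_1$ be $0$, that the exit of the last cube be $(1,\dots,1)$, and that the exit of $B_i$ be joined to the entry of $B_{i+1}$ by an edge of the grid. We call this edge a bridge.

This is Peano's ordering, and it is obtained by induction on the dimension. In dimension one, go from left to right. In dimension $d$, visit successively the layers $\{x_d\in I_i\}$. In each layer follow the $(d-1)$-dimensional itinerary, forwards if $i$ is even and backwards if $i$ is odd. Within a layer, let the last coordinate go from the bottom to the top of $I_i$ in the first cube, from top to bottom in the second, and so on. As $k^{d-1}$ is odd, each layer is left at its top. As $k$ is odd, the itinerary ends at $(1,\dots,1)$.

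The bridges are pairwise disjoint. Each meets the cubes only at its two endpoints.

\emph{Step 2 (iteration).} We define self-avoiding nearest-neighbor paths $P_j$ in $n^{-j}\mathbb Z^d\cap[0,1]^d$ from $0$ to $(1,\dots,1)$. We also define functions $H_j$ on their vertices, with values in $[0,1]$, equal to $0$ at the first vertex and $1$ at the last. Take any such $P_0$ and $H_0$. To obtain $P_{j+1}$, place in each $B_i$ a copy of $P_j$, scaled by $1/n$ and reflected so as to run from the entry to the exit. Join these copies along the bridges. Let $H_{j+1}$ equal $(i-1+H_j)/k^d$ on the $i$-th copy, and $i/k^d$ on the $i$-th bridge.

We claim that, for all vertices $y,z$ of $P_j$,
\begin{equation}\label{eq:holder}
|H_j(y)-H_j(z)|\le n^D|y-z|^D .
\end{equation}
This is clear for $j=0$. For the inductive step, call the cubes $B_i$ and the bridges \emph{pieces}. Two disjoint pieces are at distance at least $1/n$, and then \eqref{eq:holder} is trivial. For two points in the same cube it follows from the inductive hypothesis and $n^D=k^d$. On a bridge $H_{j+1}$ is constant. Finally, let $y\in B_i$ and let $z$ be on a bridge touching $B_i$. Replacing $z$ by the endpoint of the bridge in $B_i$ does not change $H_{j+1}(z)$ and does not increase $|y-z|$. This proves the claim.

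\emph{Step 3 (thickening).} Let $w:=n^{-j}$, and let $z_1,\dots,z_N$ be the vertices of $P_j$. Let $Q_i$ be the cube of side $w$ centered at $z_i$. On $K:=\bigcup Q_i$, define
\[
f:=\sum_iH_j(z_i)\chi_i,\qquad\chi_i:=\frac{\vartheta_i}{\sum_l\vartheta_l},\qquad\vartheta_i(y):=\big(1-|y-z_i|_\infty/w\big)_+ .
\]
On $K$ we have $\sum_l\vartheta_l\ge1/2$, with at most $2^d$ nonzero terms. Hence the $\chi_i$ are $C/w$-Lipschitz on $K$.

By \eqref{eq:holder}, $|f-H_j(z_i)|\lesssim w^D$ on $Q_i$. This gives \eqref{eq:whitney} when $|y-z|\ge w$. It also shows that, for small $w$, the values of $f$ on $Q_N$ exceed those on $Q_1$ by at least $1/2$. If $y\in Q_i$ and $|y-z|\le w$, then
\[
|f(y)-f(z)|\le\sum_l|H_j(z_l)-H_j(z_i)|\,|\chi_l(y)-\chi_l(z)|\lesssim w^{D-1}|y-z| .
\]
It remains to map $[-w/2,1+w/2]^d$ onto $[-\eta,\eta]^d$ by a translation and a dilation. This changes lengths by a factor bounded above and below.
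\end{proof}

Next we estimate the cost of pushing mass through a chain. Here $\rho$ is the uniform measure of Section~\ref{sec:setup}.

\begin{lem}\label{lem:flow}
Let $p>2$ and $d\ge2$. Let $K$ be a chain of width $w$, and let $0<m\le\rho(Q_1)/4$. Then
\[
\WW_p\big(\rho|_K+m\delta_{a_-},\ \rho|_K+m\delta_{a_+}\big)^p\lesssim m^{1+p/d}+(mw^{1-d})^p .
\]
\end{lem}

\begin{proof}
Write $\lambda_i:=\rho|_{Q_i}$ and $\alpha:=m/\rho(Q_1)\le1/4$, so that $\alpha$ is comparable to $mw^{-d}$. We use the triangle inequality, with intermediate measures $\rho|_K+\alpha\lambda_1$ and $\rho|_K+\alpha\lambda_N$.

\emph{The two ends.} Under the normalized measure on $Q_1$, the variable $\xi:=(|x-a_-|_\infty/w)^d$ is uniform on $[0,1]$ and independent of the direction of $x-a_-$. Move points along rays from $a_-$ so that $\xi$ becomes $((1+\alpha)\xi-\alpha)_+$. This sends $(1+\alpha)\lambda_1$ to $\lambda_1+m\delta_{a_-}$. Since $\xi$ decreases by at most $\min\{\xi,\alpha\}$, each point moves by at most $\sqrt d\,w\,\xi^{1/d}\min\{1,\alpha/\xi\}$. As $p-p/d>1$, the cost is at most
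\[
Cw^{d+p}\int_0^1\xi^{p/d}\min\{1,\alpha/\xi\}^p\,d\xi\lesssim w^{d+p}\alpha^{1+p/d}\lesssim m^{1+p/d}.
\]
The other end is treated in the same way.

\emph{The chain.} For $1\le i<N$, transport $\frac12(\lambda_i+\lambda_{i+1})$ to $(\frac12-\alpha)\lambda_i+(\frac12+\alpha)\lambda_{i+1}$ monotonically, along the axis joining the two cubes. Each point moves by at most $4\alpha w$. Leave $(\frac12+\alpha)\lambda_1+\frac12\lambda_N$ in place. The sum of these plans couples $\rho|_K+\alpha\lambda_1$ with $\rho|_K+\alpha\lambda_N$. Its cost is at most $(4\alpha w)^p\lesssim(mw^{1-d})^p$.
\end{proof}

\subsection{The case $p>2$}

Set $\zeta:=\min\{p/2,d\}>1$. We show that \eqref{eq:main} with $s=1$ forces $\theta\le1/(2\zeta)$, which completes the proof of Theorem~\ref{thm:sharp-map}.

We may assume that $2\le d\le\lceil p/2\rceil$, and hence that $d<p$. Indeed, an example in dimension $\lceil p/2\rceil$ extends to higher dimensions by taking the product of the source and the targets with the uniform measure on a unit cube. The maps $(T_i,\mathrm{id})$ are then optimal, because orthogonal projection does not increase the cost. Moreover $\WW_1$ does not increase, and $\zeta$ is unchanged.

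Fix
\[
0<\gamma<\frac{1-1/\zeta}{d-1}\le\frac1d .
\]
Let $D,w,K,f$ be as in Lemma~\ref{lem:whitney}, with $D$ close to $d$. Apply the construction of Section~\ref{sec:setup} to $K$, with $K_*=\{0\}$, $m:=w^{1/\gamma}$ and $t$ as in \eqref{eq:t}. We let $w\to0$, with constants allowed to depend on $\gamma$ and $D$. Since $\gamma<1/d$, we have $mw^{-d}\to0$, so Lemma~\ref{lem:flow} applies.

\emph{Step 1 (restriction to the targets in $K$).} Let $\pi$ be a Borel nearest-point projection onto $K$. In the notation of Section~\ref{sec:not}, this is the map $T_\psi$ for $\psi\equiv0$ on $K$. Since $K\subseteq[-\eta,\eta]^d$ contains $a_\pm$, we have $\pi=a_\pm$ on $\pm[\eta,\infty)^d$, and in particular on $U_\pm$.

Let $\rho_i$ be the restriction of $\rho$ to $\{T_i\in K\}$, and let $\mu_K:=\mu_0|_K=\mu_1|_K$. Then $\pi_\sharp\rho_0=\mu_K$, and $T_1$ is optimal from $\rho_1$ to $\mu_K$. By Lemma~\ref{lem:transfer}, $\rho_0=\rho_1=\rho$ outside $U_+\cup U_-$, and $\rho_1(U_\pm)=\rho_0(U_\pm)\mp m$. Therefore
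\begin{equation}\label{eq:defect}
(T_1)_\sharp\rho_1=\mu_K=\pi_\sharp\rho_1+m(\delta_{a_+}-\delta_{a_-}).
\end{equation}

\emph{Step 2 (the restricted gap is small).} Consider
\[
\EE:=\int\big(c(x,T_1(x))-c(x,\pi(x))\big)\,d\rho_1 .
\]
Let $Q_0\subseteq(-\infty,-\eta]^d$ be the cube with vertex $a_-$ and $\rho(Q_0)=m$. Its side is of order $m^{1/d}$, and $\rho_1=\rho$ on $K\cup Q_0$.

We build a competitor for $T_1$. Outside $K\cup Q_0$, use $\pi$. On $K\cup Q_0$, use an optimal plan from $\rho|_K+\rho|_{Q_0}$ to $\rho|_K+m\delta_{a_+}$. Since $\pi$ sends the former measure to $\rho|_K+m\delta_{a_-}$, \eqref{eq:defect} shows that we obtain a coupling of $\rho_1$ and $\mu_K$. Collapsing $Q_0$ to $a_-$ costs at most $Cm^{1+p/d}$. The optimality of $T_1$, the triangle inequality and Lemma~\ref{lem:flow} thus yield
\[
\EE\lesssim m^{1+p/d}+m^{p(1-\gamma(d-1))}.
\]
Both exponents exceed $p/\zeta=\max\{2,p/d\}$. For the first this follows from $p>d$, and for the second from the choice of $\gamma$. So $\EE\lesssim m^{p/\zeta+\epsilon}$, for some $\epsilon>0$ that does not depend on $D$.

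\emph{Step 3 (the mass follows the chain).} Put $\delta:=|T_1-\pi|$. Apply Proposition~\ref{prop:coer} to the measure $\rho_1$, the target set $K$ and $\psi\equiv0$. It gives $\int\delta^{p/2}d\rho_1\lesssim\EE^{1/2}$. Using Jensen's inequality if $D<p/2$, and the boundedness of $\delta$ otherwise, we get
\[
\int\delta^D\,d\rho_1\lesssim\EE^{\min\{p/2,D\}/p}.
\]
As $D\to d$, the quantity $(p/\zeta+\epsilon)\min\{p/2,D\}/p$ tends to $1+\epsilon\zeta/p>1$. For $D$ close enough to $d$, we therefore have $\int\delta^Dd\rho_1=o(m)$.

Now test \eqref{eq:defect} against $f$ and use \eqref{eq:whitney}:
\[
\frac m2\le\int\big(f\circ T_1-f\circ\pi\big)\,d\rho_1\lesssim w^{D-1}\int\delta\,d\rho_1+\int\delta^D\,d\rho_1 .
\]
The last term can be absorbed, so $\int\delta\,d\rho_1\gtrsim mw^{1-D}$.

For $\rho_1$-a.e.\ $x$, either $T_0(x)=\pi(x)$, or $T_0(x)\in\{y_+,y_-\}$ and $|T_1(x)-T_0(x)|\ge|b|/2$. In both cases $\delta\lesssim|T_1-T_0|$. We conclude that
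\[
\|T_1-T_0\|_{L^1(\rho)}\gtrsim m^{1-\gamma(D-1)},\qquad\WW_1(\mu_0,\mu_1)\lesssim m^2 .
\]
Hence \eqref{eq:main} requires $2\theta\le1-\gamma(D-1)$. The sets $\XX$ and $\YY$ depend on neither $D$ nor $\gamma$. Letting $D\to d$, and then $\gamma\to(1-1/\zeta)/(d-1)$, we obtain $2\theta\le1/\zeta$.\qed

\end{document}
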